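\documentclass[10pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\init}[2]{[#1](#2)}
\newcommand{\thread}[3]{\{#2\}_{#1}(#3)}
\newcommand{\T}{{\sf T}}
\newcommand{\EHA}{{\sf E\mbox{-}HA}^\omega}
\newcommand{\BR}{{\sf BR}}
\newcommand{\sBR}{{\sf sBR}}
\newcommand{\BI}{{\sf BI}}
\newcommand{\sBI}{{\sf sBI}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\zero}{{\bf 0}}
\newcommand{\at}{\mathbin{@}}

\begin{document}

\title{Symmetric Bar Recursion via Stopping Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
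\maketitle

\begin{abstract}
We give a short proof of the theorem of Oliva and Powell that Spector's bar recursion and its
symmetric, demand-driven variant are primitive recursively equivalent. We first show that a bar
recursion on numbers computes a stage at which any given branch of the symmetric recursion has
stopped. With this stopping time as control functional, the symmetric recursor becomes an ordinary
bar recursion on the list of values chosen so far. The verification takes place in the same theory
as the original one. It stores no continuations and needs no increase in type: for all finite types
$X$ and $R$, the recursors $\BR_{X,R}$ and $\sBR_{X,R}$ define each other.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Bar recursion entered proof theory with Spector's extension of the Dialectica interpretation to
classical analysis \cite{Spector}. It approximates a choice sequence by fixing its entries from
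left to right, until a control functional reports that enough of them are known. Oliva and Powell
\cite{OP}, following the lead of Berardi, Bezem and Coquand \cite{BBC}, proposed to let the control
functional also select the entry to be fixed next. Their \emph{symmetric bar recursor} $\sBR$ runs
over finite partial functions. They showed that it interprets countable choice, and that it is
equivalent to Spector's recursor $\BR$ over G\"odel's system $\T$.

One half of the equivalence is easy, since a control functional can be made to ask for entries in
increasing order. The difficulty is to define $\sBR$ from $\BR$. In \cite[Section 5.2]{OP} this is
done by simulation.\footnote{All comparisons with \cite{OP}, and all numbered references to it,
concern the arXiv version.} A partial function with values in $X$ is coded by a sequence of
earlier states and suspended recursive calls, whose entries have the higher type
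$X^\dagger\times(X^\dagger\to X\to R)$. The simulation yields a restricted form of $\sBR$, from
which the full recursor is then recovered, and the verification occupies nine lemmas and an
appendix.

The purpose of this note is to prove the same theorem without such a simulation. If we record the
values in the order in which they are \emph{requested}, the calls of $\sBR$ already form a tree of
finite sequences. All that Spector's recursor lacks in order to run on this tree is a control
functional that does not stop too early. Finding one is a question about a single branch, and it
involves neither the result type $R$ nor the way in which recursive calls are combined. We answer
it by a bar recursion on numbers (Theorem~\ref{thm-stop}). One application of bar induction then
shows that the value at a node depends only on the partial function reached there
(Theorem~\ref{thm-main}). These two steps are the whole proof of the difficult direction.
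Section~\ref{sec-choice}, which is independent of them, gives a brief verification of the symmetric
solution to Spector's equations.

Several ingredients come from earlier work. The idea behind Theorem~\ref{thm-stop} is to choose for
each point a stage at which it is defined, diagonalise, and pass to the largest stage used. This is
taken from the classical termination argument of \cite[Theorem 2.10]{OP}. We replace its appeal to
countable choice by the familiar bar recursive treatment of $\Sigma^0_1$-comprehension, which
guesses a witness and corrects it on meeting a counterexample \cite{Spector,Kohlenbach}. Closely
related are Aschieri's bar recursive solutions \cite{Aschieri} of update procedures in the sense of
Avigad \cite{Avigad}, and Powell's learning procedures \cite{Powell}. Moving a stopping test into
the step functional of a recursor is also a known device; see for instance
\cite[Theorem 2.4]{OS}. Our contribution is to use a computed stopping time as the control of a
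second bar recursion, and so to remove the simulation. Every result needed for the equivalence is
proved below.

\subsection{Preliminaries}

We reason in $\EHA$, extensional Heyting arithmetic in all finite types
\cite{Kohlenbach,Troelstra}. Finite types are generated from $\NN$ by products and function spaces.
We also use the Booleans $\BB=\{0,1\}$, the type $X^*$ of finite sequences, and the type
$X^\dagger$ of partial functions from $\NN$ to $X$ with finite domain. Elements of $X^\dagger$ are
called \emph{states}. As in \cite{OP} we treat this type as primitive: the domain of a state can be
computed from it, and two states are equal when they have the same domain and the same values.

One recursor is \emph{primitive recursively definable} from others if some term of $\T$, extended
with constants for the latter, satisfies the defining equation of the former for all parameters and
arguments.

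\subsection{Notation}

\begin{itemize}
\item \emph{Sequences}. We write $\seq{}$ for the empty sequence, $|s|$ for the length of $s$,
$s*x$ for the result of appending $x$, and $\init{\alpha}{n}$ for
$\seq{\alpha(0),\ldots,\alpha(n-1)}$. For $s\colon\NN^*$, $\max s$ is the largest entry of $s$,
with $\max\seq{}=0$.
\item \emph{States}. The empty state is $\emptyset$, and $u\sqsubseteq v$ means that $v$ extends
$u$. If $w$ is a state or an infinite sequence, $u\at w$ agrees with $u$ on $\dom(u)$ and with $w$
elsewhere. The operation $\at$ is associative. The update $u\oplus(n,x)$ is $u\at\{n\mapsto x\}$,
so it equals $u$ when $n\in\dom(u)$.
\item \emph{Extensions}. For a finite sequence or state $u$, the sequence $\hat u\colon X^\NN$ is
obtained by putting the zero object $\zero_X$ in every undefined position.
\end{itemize}

\subsection{Spector's bar recursion}

For parameters $\phi\colon X^*\to(X\to R)\to R$, $b\colon X^*\to R$ and
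$\omega\colon X^\NN\to\NN$, Spector's recursor satisfies
\[
\BR_{X,R}^{\phi,b,\omega}(s)=
\begin{cases}
b(s) & \mbox{if $\omega(\hat s)<|s|$}\\
\phi_s(\lambda x\,.\,\BR_{X,R}^{\phi,b,\omega}(s*x)) & \mbox{otherwise.}
\end{cases}
\]
We refer to $\phi$, $b$ and $\omega$ as its \emph{step}, \emph{base} and \emph{control}. The
following well-known observation says that the equation itself forces every branch to stop.

\begin{proposition}[Howard/Kreisel \cite{Howard}]\label{prop-kreisel}
$\EHA+\BR_{\NN,\NN}$ proves that for all $\theta\colon\NN^\NN\to\NN$ and $\gamma\colon\NN^\NN$
there is a least $k$ with $\theta(\widehat{\init{\gamma}{k}})<k$.
\end{proposition}

\begin{proof}
By bar recursion let $K(s):=0$ if $\theta(\hat s)<|s|$, and $K(s):=1+K(s*\gamma(|s|))$ otherwise.
Put $l:=K(\seq{})$. If the inequality failed for all $k\leq l$, unfolding $K$ would give
$l=l+1+K(\init{\gamma}{l+1})$. Hence a bounded search finds $k$.
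\end{proof}

\section{The symmetric variant of bar recursion}
\label{sec-sym}

Fix a control $\omega\colon X^\NN\to\NN$. For a state $u$ and $x\colon X$ we abbreviate
\[
n_u:=\omega(\hat u),\qquad u\cdot x:=u\oplus(n_u,x).
\]
Thus $n_u$ is the point requested at $u$, and $u\cdot x$ is the result of answering the request
with $x$. We call $u$ a \emph{leaf} if $n_u\in\dom(u)$. This property is decidable, and
$u\cdot x=u$ whenever $u$ is a leaf. Given $\phi\colon X^\dagger\to(X\to R)\to R$ and
$b\colon X^\dagger\to R$, the defining equation of the symmetric recursor of \cite{OP} reads
\begin{equation}\label{eq-sbr}
\sBR_{X,R}^{\phi,b,\omega}(u)=
\begin{cases}
b(u) & \mbox{if $u$ is a leaf}\\
\phi_u(\lambda x\,.\,\sBR_{X,R}^{\phi,b,\omega}(u\cdot x)) & \mbox{otherwise.}
\end{cases}
\end{equation}

\subsection{Computing a stopping time}

\begin{definition}
An \emph{$\omega$-chain} is a sequence of states $u_0\sqsubseteq u_1\sqsubseteq\cdots$ such that
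$n_{u_i}\in\dom(u_{i+1})$ for all $i$.
\end{definition}

In particular, $(u_i)$ is an $\omega$-chain whenever each $u_{i+1}$ has the form $u_i\cdot x$. To
locate a leaf in a chain, we guess for each point $n$ a stage by which it is defined, if it ever
is. The first guess is $0$. We run the rest of the recursion on this guess and obtain a candidate
stage. If $n$ is defined one stage after the candidate, we adopt that later stage as our guess
instead.

\begin{theorem}\label{thm-stop}
There is a closed term $\tau$ of $\T+\BR_{\NN,\NN}$ such that, provably in $\EHA+\BR_{\NN,\NN}$,
if $(u_i)$ is an $\omega$-chain and $m=\tau(\omega,\lambda i\,.\,u_i)$, then $u_m$ is a leaf.
\end{theorem}

\begin{proof}
Write $D_i:=\dom(u_i)$. Define a control $\theta\colon\NN^\NN\to\NN$ by
\[
\theta(\gamma):=\omega\bigl(\lambda n\,.\,\hat u_{\max\init{\gamma}{n+1}}(n)\bigr),
\]
and define $M\colon\NN^*\to\NN$ by
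\[
M(s)=
\begin{cases}
\max s & \mbox{if $\theta(\hat s)<|s|$}\\
M(s*c_s) & \mbox{otherwise,}
\end{cases}
\qquad\mbox{where}\qquad
c_s:=
\begin{cases}
M(s*0)+1 & \mbox{if $|s|\in D_{M(s*0)+1}$}\\
0 & \mbox{otherwise.}
\end{cases}
\]
This is an instance of $\BR_{\NN,\NN}$: its step sends $s$ and $p$ to $p(p(0)+1)$ if
$|s|\in D_{p(0)+1}$, and to $p(0)$ otherwise. Let $\tau(\omega,\lambda i\,.\,u_i):=M(\seq{})$, and
call this number $m$.

Follow the branch that $M$ takes: define $\gamma(n):=c_{\init{\gamma}{n}}$ by course-of-values
recursion. By Proposition~\ref{prop-kreisel} there is a least $k$ such that $t:=\init{\gamma}{k}$
satisfies $\theta(\hat t)<k$. The equation for $M$ gives
\[
m=M(\init{\gamma}{0})=M(\init{\gamma}{1})=\cdots=M(t)=\max t.
\]
The guesses in $t$ are correct as far as stage $m+1$, in the sense that
\begin{equation}\label{eq-guess}
\mbox{if $n<k$ and $n\in D_{m+1}$, then $n\in D_{t_n}$.}
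\end{equation}
Indeed, let $s:=\init{\gamma}{n}$, so that $t_n=c_s$. If $c_s\neq0$ then $n\in D_{c_s}$ by the
definition of $c_s$. If $c_s=0$ then $s*0=\init{\gamma}{n+1}$, so $M(s*0)=m$, and $c_s=0$ says that
$n\notin D_{m+1}$.

Next we check that $\theta(\hat t)=\omega(\hat u_m)$. By extensionality it suffices to show, for
each $n$ and $j:=\max\init{\hat t}{n+1}$, that $\hat u_j(n)=\hat u_m(n)$. If $n\geq k$ then $j=m$.
If $n<k$ then $t_n\leq j\leq m$. In this case $u_j\sqsubseteq u_m$, and by (\ref{eq-guess})
$n\in D_m$ implies $n\in D_{t_n}\subseteq D_j$. So the two states are either both undefined at $n$
or have the same value there.

Finally let $n:=n_{u_m}$. We have just seen that $n=\theta(\hat t)<k$, and $n\in D_{m+1}$ because
$(u_i)$ is an $\omega$-chain. By (\ref{eq-guess}), $n\in D_{t_n}\subseteq D_m$. Thus $u_m$ is a
leaf.
\end{proof}

\subsection{Symmetric bar induction}

The equivalence theorem of \cite{OP} is verified using the following principle. For
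$\psi\colon X^\NN\to\NN$ and $\alpha\colon X^\NN$, the \emph{$\psi$-threads} of $\alpha$ are the
states
\[
\thread{\psi}{\alpha}{0}:=\emptyset,\qquad
\thread{\psi}{\alpha}{i+1}:=\thread{\psi}{\alpha}{i}\oplus(n,\alpha(n))
\quad\mbox{for $n=\psi(\widehat{\thread{\psi}{\alpha}{i}})$.}
\]
\emph{Symmetric bar induction} $\sBI$ asserts, for each formula $P$ and all $\psi$, that
$P(\emptyset)$ follows from the premises
\begin{itemize}
\item[($i$)] $\forall\alpha\,\exists i\,P(\thread{\psi}{\alpha}{i})$;
\item[($ii$)] for every $\psi$-thread $w$, if
$[\psi(\hat w)\notin\dom(w)\to\forall x\,P(w\oplus(\psi(\hat w),x))]$ then $P(w)$.
\end{itemize}
We shall want to start the induction at an arbitrary state.

\begin{lemma}\label{lem-ind}
For each formula $Q$, the following is provable in $\EHA+\BR_{\NN,\NN}+\sBI$. Suppose that $Q(u)$
holds for every leaf $u$, and that $\forall x\,Q(u\cdot x)$ implies $Q(u)$ for every other state
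$u$. Then $Q(v)$ holds for all $v$.
\end{lemma}

\begin{proof}
Fix $v$, and apply $\sBI$ to $\psi(\alpha):=\omega(v\at\alpha)$ and $P(w):\equiv Q(v\at w)$. For
all $w$ and $x$ we have
\[
\psi(\hat w)=n_{v\at w}\qquad\mbox{and}\qquad v\at(w\oplus(\psi(\hat w),x))=(v\at w)\cdot x.
\]
Hence the states $v\at\thread{\psi}{\alpha}{i}$ form an $\omega$-chain. By Theorem~\ref{thm-stop}
one of them is a leaf, which gives ($i$). For ($ii$), take any state $w$. If $v\at w$ is a leaf
then $P(w)$ holds outright. Otherwise $\psi(\hat w)\notin\dom(w)$, so the hypothesis of ($ii$)
gives $\forall x\,Q((v\at w)\cdot x)$, and again $P(w)$ holds. We conclude $P(\emptyset)$, which is
$Q(v)$.
\end{proof}

\section{The countable choice problem}
\label{sec-choice}

Spector \cite{Spector} reduced the Dialectica interpretation of classical countable choice to the
following problem. Given $\varepsilon\colon\NN\to(X\to Y)\to X$, $q\colon X^\NN\to Y$ and
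$\omega\colon X^\NN\to\NN$, find $f$, $n$ and $p$ with
\begin{equation}\label{eq-spector}
\omega(f)=n,\qquad f(n)=\varepsilon_n(p),\qquad q(f)=p(\varepsilon_n(p)).
\end{equation}
The solution below is that of \cite[Section 3.3]{OP}. We only shorten its verification, by
following the branch forwards, as in Theorem~\ref{thm-stop}, instead of reconstructing it from the
output. Let $\Psi$ be the instance of $\sBR_{X,X^\dagger}$ with control $\omega$, the identity as
base, and step
\[
\phi_u(g):=u\at g\bigl(\varepsilon_{n_u}(\lambda x\,.\,q(\widehat{g(x)}))\bigr).
\]
Put $p_u:=\lambda x\,.\,q(\widehat{\Psi(u\cdot x)})$ and $a_u:=\varepsilon_{n_u}(p_u)$. Then
$\Psi(u)=u$ for a leaf $u$, and $\Psi(u)=u\at\Psi(u\cdot a_u)$ otherwise.

\begin{theorem}[\cite{OP}]
Let $v:=\Psi(\emptyset)$, $u_0:=\emptyset$ and $u_{i+1}:=u_i\cdot a_{u_i}$. Provably in
$\EHA+\sBR$, there is a unique $k<|\dom(v)|$ with $n_{u_k}=n_v$, and $f:=\hat v$, $n:=n_v$,
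$p:=p_{u_k}$ satisfy (\ref{eq-spector}).
\end{theorem}

\begin{proof}
Both clauses for $\Psi$ give $u\sqsubseteq\Psi(u)$. Hence
$u\sqsubseteq u\cdot a_u\sqsubseteq\Psi(u\cdot a_u)$, so $\Psi(u)=\Psi(u\cdot a_u)$ for all $u$. It
follows that $u_i\sqsubseteq\Psi(u_i)=v$ for all $i$. Each step from a non-leaf adds one point of
the finite set $\dom(v)$, so there is a first leaf $u_l$. Then $v=\Psi(u_l)=u_l$, and $\dom(v)$
consists of the distinct points $n_{u_0},\ldots,n_{u_{l-1}}$. As $v$ is a leaf, $n_v$ is one of
them, say $n_{u_k}$. Now $\omega(f)=n$ by definition, $f(n)=a_{u_k}=\varepsilon_n(p)$, and
$p(a_{u_k})=q(\widehat{\Psi(u_{k+1})})=q(f)$.
\end{proof}

\section{Equivalence of $\BR$ and $\sBR$}
\label{sec-equiv}

We now prove the two halves of the equivalence, which are Theorems 5.1 and 5.2 of \cite{OP}. For
the first we keep the construction given there.

\subsection{From $\sBR$ to $\BR$}

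\begin{theorem}\label{thm-easy}
$\BR_{X,R}$ is primitive recursively definable from $\sBR_{X\times\BB,R}$, provably in
$\EHA+\sBR$.
\end{theorem}

\begin{proof}
Let $\phi,b,\omega$ be parameters for $\BR_{X,R}$. Code $s\colon X^*$ by the state $\eta s$ with
domain $\{0,\ldots,|s|-1\}$ and values $(s_i,1)$. It is decoded by
$\rho u:=\init{\pi_0\circ\hat u}{|\dom(u)|}$, where $\pi_0,\pi_1$ are the projections. Let
$\omega'(\beta)$ be the least $i<\omega(\pi_0\circ\beta)$ with $\pi_1(\beta(i))=0$, or
$\omega(\pi_0\circ\beta)$ if there is none. Then
\[
\omega'(\widehat{\eta s})=\min\{\omega(\hat s),|s|\}.
\]
So, relative to $\omega'$, the state $\eta s$ is a leaf exactly when $\omega(\hat s)<|s|$, and
otherwise $\eta s\cdot(x,1)=\eta(s*x)$. With $b'(u):=b(\rho u)$ and
$\phi'_u(p):=\phi_{\rho u}(\lambda x\,.\,p(x,1))$, equation (\ref{eq-sbr}) therefore says that
$\lambda s\,.\,\sBR^{\phi',b',\omega'}(\eta s)$ satisfies the equation of $\BR^{\phi,b,\omega}$.
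\end{proof}

\subsection{From $\BR$ to $\sBR$}

\begin{theorem}\label{thm-main}
$\sBR_{X,R}$ is primitive recursively definable from $\BR_{X,R}$ and $\BR_{\NN,\NN}$, provably in
$\EHA+\BR+\sBI$.
\end{theorem}

\begin{proof}
Let $\phi,b,\omega$ be parameters for $\sBR_{X,R}$. For a state $v$ and $s\colon X^*$, let
$v\cdot s$ be the state reached from $v$ by answering successive requests with the entries of $s$:
\[
v\cdot\seq{}:=v,\qquad v\cdot(s*x):=(v\cdot s)\cdot x.
\]
Using the term $\tau$ of Theorem~\ref{thm-stop}, define parameters for $\BR_{X,R}$ by
\[
\omega^v(\alpha):=\tau(\omega,\lambda i\,.\,v\cdot\init{\alpha}{i}),\qquad
b^v(s):=b(v\cdot s),\qquad
\phi^v_s(p):=
\begin{cases}
b(v\cdot s) & \mbox{if $v\cdot s$ is a leaf}\\
\phi_{v\cdot s}(p) & \mbox{otherwise,}
\end{cases}
\]
and put
\[
G_v:=\BR_{X,R}^{\phi^v,b^v,\omega^v},\qquad F(v):=G_v(\seq{}).
\]
We show that $F$ satisfies (\ref{eq-sbr}).

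The states $v\cdot\init{\alpha}{i}$ form an $\omega$-chain, so
$v\cdot\init{\alpha}{\omega^v(\alpha)}$ is a leaf for every $\alpha$. If $\omega^v(\hat s)<|s|$,
taking $\alpha=\hat s$ shows that some prefix of $s$ leads from $v$ to a leaf. Further answers do
not change a leaf, so $v\cdot s$ is then a leaf as well. Thus Spector's stopping condition holds
only at leaves, and at a leaf both clauses of $\BR$ return $b(v\cdot s)$. Consequently, for all $v$
and $s$,
\begin{equation}\label{eq-G}
G_v(s)=
\begin{cases}
b(v\cdot s) & \mbox{if $v\cdot s$ is a leaf}\\
\phi_{v\cdot s}(\lambda x\,.\,G_v(s*x)) & \mbox{otherwise.}
\end{cases}
\end{equation}

It remains to see that $G_v(s)$ depends only on $v\cdot s$. We apply Lemma~\ref{lem-ind} to
\[
Q(u):\equiv\forall v,s\,\bigl(v\cdot s=u\to G_v(s)=F(u)\bigr).
\]
If $u$ is a leaf and $v\cdot s=u$, then $G_v(s)$ and $F(u)=G_u(\seq{})$ both equal $b(u)$ by
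(\ref{eq-G}). Suppose that $u$ is not a leaf and that $Q(u\cdot x)$ holds for all $x$. Whenever
$v\cdot s=u$ we have $v\cdot(s*x)=u\cdot x$, so (\ref{eq-G}) and extensionality give
\[
G_v(s)=\phi_u(\lambda x\,.\,F(u\cdot x)).
\]
The right-hand side does not mention $v$ or $s$, and for $v=u$, $s=\seq{}$ the left-hand side is
$F(u)$. This proves $Q(u)$.

Hence $Q$ holds of all states, and in particular $G_u(\seq{x})=F(u\cdot x)$. With this
substitution, (\ref{eq-G}) for $v=u$ and $s=\seq{}$ is precisely (\ref{eq-sbr}) for $F$.
\end{proof}

\begin{remark}
Ordinary bar induction $\BI$ serves equally well in place of $\sBI$. It derives $P(\seq{})$ from
$\forall\alpha\exists i\,P(\init{\alpha}{i})$ and $\forall s(\forall x\,P(s*x)\to P(s))$, and
Lemma~\ref{lem-ind} follows from Theorem~\ref{thm-stop} on taking $P(s):\equiv Q(v\cdot s)$.
\end{remark}

\section{Final remarks}
\label{sec-final}

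\subsection{The types of the recursors}

The equivalence is now proved. Since neither reduction raises types, we obtain a little more.

\begin{corollary}
For all finite types $X$ and $R$, each of $\BR_{X,R}$ and $\sBR_{X,R}$ is primitive recursively
definable from the other, provably in the theories of Theorems~\ref{thm-easy} and~\ref{thm-main}
respectively.
\end{corollary}

\begin{proof}
Call $Z'$ a retract of $Z$ if there are $\T$-terms $e\colon Z'\to Z$ and $r\colon Z\to Z'$ with
$r(e(z))=z$ and $r(\zero)=\zero$. Let $X'$ and $R'$ be retracts of $X$ and $R$, and apply $e$ and
$r$ entrywise to sequences and states. Given parameters $\phi,b,\omega$ at types $X',R'$, put
\[
\omega'(\alpha):=\omega(r\alpha),\qquad b'(t):=e(b(rt)),\qquad
\phi'_t(p):=e\bigl(\phi_{rt}(\lambda x\,.\,r(p(ex)))\bigr).
\]
Since $\omega'(\widehat{es})=\omega(\hat s)$, unfolding once shows that
$\lambda s\,.\,r(\BR_{X,R}^{\phi',b',\omega'}(es))$ satisfies the equation of
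$\BR_{X',R'}^{\phi,b,\omega}$. The same formulas define $\sBR_{X',R'}$ from $\sBR_{X,R}$.

By induction on $Z$, both $\NN$ and $Z\times\BB$ are retracts of any finite type $Z$. For $Z=\NN$
use the identity and $(n,i)\mapsto2n+i$. For a product, code into the first factor. For a function
type, code pointwise, and recover the number or the bit from the value at $\zero$. Hence
$\BR_{X,R}$ defines $\BR_{\NN,\NN}$ and $\sBR_{X,R}$ defines $\sBR_{X\times\BB,R}$, and the two
theorems apply.
\end{proof}

\subsection{Conclusion}

We have defined symmetric bar recursion from Spector's by two nested bar recursions, of which the
inner one finds where a branch stops and the outer one evaluates the tree. The argument is
intuitionistic and assumes neither continuity nor choice. In particular, Theorem~\ref{thm-stop}
derives the termination of every thread from $\BR_{\NN,\NN}$ in $\EHA$ alone. Bar induction is used
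once, to identify the values obtained along different histories of the same state. We do not know
whether this use can be avoided.

\end{document}
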